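\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sS}{\mathscr{S}}

\begin{document}

\title{A Short Proof of the Phase Transition for Internal DLA\\ with Critical Branching Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asselah, Silvestri and Taggi showed that Internal DLA on $\Z^d$ driven by critical branching random walks is asymptotically a ball if and only if $d\geq 3$. We give a short proof, based on two martingales and the maximum principle. The only random walk estimate that we quote is the asymptotic formula for the Green's function. The proof also gives a smaller outer error when $d\geq3$, and shows that the ratio of outer to inner radius is unbounded when $d\leq 2$.
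\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

In Internal Diffusion Limited Aggregation (IDLA), random walkers leave the origin of $\Z^d$ one after another, and each of them stays at the first vacant site it meets. The model goes back to Meakin and Deutch \cite{MD} and to Diaconis and Fulton \cite{DF}. Lawler, Bramson and Griffeath \cite{LBG} proved that the occupied set is asymptotically a Euclidean ball, and the error is now known to be at most logarithmic for $d\geq2$ \cite{AG1,AG2,JLS1,JLS2}.

Asselah, Silvestri and Taggi \cite{AST} recently let the walkers branch. In their model, \emph{Branching IDLA} (BIDLA), a particle that arrives at an occupied site is replaced by a random number of children with law $\nu$, and each child jumps to a uniformly chosen neighbour. We write $A(t)$ for the occupied set once $t$ particles have been released from the origin and all motion has ceased. They discovered that the shape theorem survives critical branching exactly when $d\geq3$. The purpose of this note is to give a simpler proof of their result.

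\subsection{Statement of results}

As in \cite{AST}, we assume that
\begin{equation}\label{H}\tag{H}
\nu \text{ has mean } 1,\ \text{variance } \sigma^2>0,\ \text{and a finite exponential moment.}
\end{equation}
Put $B_r=\{x\in\Z^d:\|x\|<r\}$, and let $\mathcal S_\e$ be the family of sets $A$ such that $B_{(1-\e)r}\subseteq A\subseteq B_{(1+\e)r}$ for some $r>0$.

\begin{Theorem}\label{th:main}
Assume \eqref{H}, and let $\e\in(0,1)$.
\begin{itemize}
\item If $d\leq2$, then almost surely $A(t)\notin\mathcal S_\e$ for infinitely many $t$.
\item If $d\geq3$, then almost surely $A(t)\in\mathcal S_\e$ for all large $t$.
\end{itemize}
\end{Theorem}

This is Theorem 1.1 of \cite{AST}, except that the first statement is obtained there for some $\e>0$ only. Having it for all $\e<1$ means that the ratio of the outer to the inner radius of $A(t)$ is unbounded. Hence no bounded set with the origin in its interior, round or not, is a limit shape in the sense of two-sided inclusions. The exclusion of non-spherical shapes in the plane was raised as a question in \cite{AST}.

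For $d\geq3$ the proof is quantitative. Let $\omega_d$ be the volume of the unit ball of $\R^d$, and define $r=r(t)$ by $\omega_dr^d=t$.

\begin{Theorem}\label{th:deviation}
Assume \eqref{H} and $d\geq3$. Almost surely, for all large $t$,
\[
B_{r-r^{1/2}\log^2r}\subseteq A(t)\subseteq B_{r+r^{\alpha}\log^4r},
\qquad\text{where }
\alpha=\begin{cases}3/4&\text{if }d=3,\\ 1/2&\text{if }d\geq4.\end{cases}
\]
\end{Theorem}

This contains Theorem 1.2 of \cite{AST}, where the inner and outer exponents are $\frac12+\epsilon$ and $1-\frac1{2d}+\epsilon$. It does so whether these are read as exponents of $t$, as in the statement there, or of $r$, as in the proof.

\subsection{Sketch of the proof}

\subsubsection{No shape theorem in low dimension}
We add a large multiple of $n^2$ particles at once, and first let them move only in the part of $B_{Kn}$ where $x_1>-n$. When $d\leq2$ this region has room for just $O(n^2)$ particles, so some particle is likely to reach distance $Kn$. On the other hand, $O(n^2)$ particles are few enough that, with positive probability, none of their descendants ever reaches $\{x_1=-2n\}$. The cluster is then lopsided. Both claims follow by inserting an explicit function of $x_1$ into the same product martingale.

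\subsubsection{Shape theorem in high dimension}
Let $u(x)$ count the branchings at $x$, and let $\eta$ be the resulting configuration. Then
\[
\Delta u=\eta-t\1_0-\zeta ,
\]
where $\zeta$ is a sum of martingale differences. Away from the origin the potential of $\zeta$ is at most about $r^{3/2}$, while $u$ has order $r^2$. The maximum principle therefore shows that $u>0$ on most of $B_r$, which is the inner bound, and that $u\leq m$ outside $B_r$, with $m$ much smaller than $r^2$.

The outer bound then takes only a first moment. A site at which a branching has occurred stays occupied, so $u\leq m$ implies $u\leq m\eta$. Taking expectations removes the noise and leaves
\[
\Delta\,\E u\ \geq\ \E u/m\qquad\text{outside }B_r .
\]
Thus $\E u$ decays exponentially on the scale $\sqrt m$. To make this rigorous we impose the bound $u\le m$ as a cap, and check afterwards that the cap was never reached.

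\subsection{Related work and open questions}

In \cite{AST} the inner bound follows the method of \cite{LBG,AG1}, with second moment estimates for the local times of branching random walks. The outer bound comes from an auxiliary process, Random Barrier Growth, iterated over shells of random width. In low dimension a conditioned branching random walk is steered through four successive events. We use none of these constructions, nor the estimates of \cite{AS} on which they rely. We do keep the idea from \cite{AST} of letting the leftover particles die out in low dimension.

The comparison function $\gamma$ of Section \ref{sec:green}, and the way it is combined with the maximum principle, come from the work of Levine and Peres \cite{LP} on the divisible sandpile and the rotor-router model. Martingales built from harmonic functions are central to the work of Jerison, Levine and Sheffield \cite{JLS1,JLS2} on IDLA. Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS} follow a plan similar to ours for centrally excited walks: they control a martingale error under an a priori bound on the local times, and then turn a bound on the local times outside a ball into a bound on the outer radius. Lemma \ref{lem:product} is a form of the classical link between critical branching and the equation $\Delta v=cv^2$ (see \cite{Iscoe,LS}), and Lemma \ref{lem:noise} is a Freedman-type inequality \cite{Freedman}. The step that appears to be new is the first moment argument of Section \ref{sec:decay}. It takes the place of the shell and thin tentacle arguments of \cite{LBG,DLYY,JLS1,AST}.

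We do not determine the true order of the fluctuations. We also leave open whether finite variance, which is all that Section \ref{sec:low} uses, suffices when $d\geq3$.

\subsection*{Organization of the paper}
Sections \ref{sec:def} and \ref{sec:prelim} set up the model and the tools. Section \ref{sec:low} treats $d\leq2$. Sections \ref{sec:inner} and \ref{sec:outer} give the inner and outer bounds for $d\geq3$. The last subsection, \ref{sec:dev}, is needed only for Theorem \ref{th:deviation}. The Abelian property is proved in Appendix \ref{app}.

\subsection*{Notation}
Constants $c,C\in(0,\infty)$ depend only on $d$ and $\nu$, and may change between occurrences. We identify a set with its indicator function, write $\1_x$ for the indicator of $\{x\}$, and write $\partial U$ for the set of sites outside $U$ with a neighbour in $U$. We put
\[
Pf(x)=\frac1{2d}\sum_{y\sim x}f(y),\qquad \Delta f=Pf-f,\qquad \langle f,h\rangle=\sum_xf(x)h(x).
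\]
The maximum principle says that if $\Delta f\geq0$ on a finite set $U$, then $f\leq\max_{\partial U}f$ on $U$.

\section{Definition of BIDLA}\label{sec:def}

A configuration is a function $\eta:\Z^d\to\N$ with $|\eta|:=\sum_x\eta(x)<\infty$. Attach to the sites independent \emph{instructions} $(\chi_{x,j})_{x\in\Z^d,\,j\geq1}$. Each $\chi_{x,j}$ is a configuration made of a $\nu$-distributed number of particles, placed at independent uniform neighbours of $x$. The $j$-th \emph{toppling} of $x$ replaces $\eta$ by $\eta-\1_x+\chi_{x,j}$. It is \emph{legal} if $x$ is \emph{unstable}, that is, if $\eta(x)\geq2$. A configuration with no unstable site is \emph{stable}.

A \emph{run} is a sequence of legal topplings in which the next site, or the decision to stop, depends only on the instructions used so far. The unused instructions thus remain independent of the past. The \emph{odometer} $u(x)$ of a run is the number of times it topples $x$.

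During a run the number of particles performs a centred, non-degenerate random walk, and toppling is only possible while this number is at least $2$. So every run is almost surely finite. If it leads from a given $\eta_0$ to $\eta$, then Fatou's lemma gives
\begin{equation}\label{mass}
\E|\eta|\leq|\eta_0| .
\end{equation}
A legal toppling leaves a particle behind. Hence occupied sites stay occupied, and
\begin{equation}\label{occupied}
\eta(x)\geq1\quad\text{whenever}\quad u(x)>0 .
\end{equation}

By the Abelian property (Appendix \ref{app}), all runs that start from $\eta_0$ and continue until no site is unstable end in the same configuration $\sS(\eta_0)$. The BIDLA process is given by $A(0)=\emptyset$ and $A(t+1)=\sS(A(t)+\1_0)$, where each step continues with the unused instructions. Legal topplings remain legal if particles are added earlier. Therefore $A(t)=\sS(t\1_0)$ and, given the process up to time $s$, the set $A(s+N)$ has the law of $\sS(A(s)+N\1_0)$.

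\section{Preliminaries}\label{sec:prelim}

\subsection{Two martingales}

Let $\varphi(s)=\sum_k\nu(k)s^k$, and note that $\nu(0)>0$ by \eqref{H}. Consider a run with odometer $u$, leading from a deterministic configuration $\eta_0$ to $\eta$. For $v:\Z^d\to[0,1]$ put
\[
\Pi_v(\eta)=\prod_x(1-v(x))^{\eta(x)},\qquad\text{with }0^0=1 .
\]

\begin{Lemma}\label{lem:product}
Suppose that the run only topples sites of a set $Q$.
\begin{itemize}
\item[(a)] If $\Delta v\geq\frac{\sigma^2}2(Pv)^2$ on $Q$, then $\E\,\Pi_v(\eta)\leq\Pi_v(\eta_0)$.
\item[(b)] If $\Delta v\leq\nu(0)(Pv)^2$ on $Q$, then $\E\,\Pi_v(\eta)\geq\Pi_v(\eta_0)$.
\end{itemize}
\end{Lemma}

\begin{proof}
The ratio $(\varphi(1-s)-1+s)/s^2=\int_0^1(1-y)\varphi''(1-ys)\,dy$ is non-increasing on $(0,1]$. It goes from $\sigma^2/2$ to $\nu(0)$, so
\[
1-s+\nu(0)s^2\leq\varphi(1-s)\leq1-s+\tfrac{\sigma^2}2s^2\qquad(0\leq s\leq1).
\]
A toppling of $x$ replaces one factor $1-v(x)$ of $\Pi_v$ by a product of conditional mean $\varphi(1-Pv(x))$. Thus $\Pi_v$ is a bounded supermartingale along the run in case (a), and a bounded submartingale in case (b).
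\end{proof}

A toppling of $x$ changes the configuration by $\Delta\1_x$ on average. So the \emph{noise}
\begin{equation}\label{zeta}
\zeta:=\eta-\eta_0-\Delta u
\end{equation}
is the sum of the martingale differences $\chi_{x,j}-\E\chi_{x,j}$ over the instructions used.

\begin{Lemma}\label{lem:noise}
Suppose that the run has bounded length. Then $\E\zeta=0$. Moreover, for all deterministic $f:\Z^d\to\R$ and $a,\lambda>0$ with $\lambda\sup|f|\leq c$,
\[
\P\Big(|\langle\zeta,f\rangle|>C\lambda\langle u,P(f^2)\rangle+\frac a\lambda\Big)\leq2e^{-a}.
\]
\end{Lemma}

\begin{proof}
The first claim is optional stopping. For the second we may take $\lambda=1$, by scaling $f$. Assumption \eqref{H} gives $\varphi(1+s)\leq\exp(s+Cs^2)$ for $|s|$ small. The number $s=P(e^f-1)(x)$ satisfies $s\leq Pf(x)+P(f^2)(x)$ and $s^2\leq4P(f^2)(x)$. Hence
\[
\E\exp\langle\chi_{x,j}-\E\chi_{x,j},f\rangle=\varphi(1+s)\,e^{-Pf(x)}\leq\exp\big(CP(f^2)(x)\big).
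\]
So $\exp(\langle\zeta,f\rangle-C\langle u,P(f^2)\rangle)$ is a supermartingale along the run, started from $1$. Apply Markov's inequality, and repeat with $-f$.
\end{proof}

\subsection{Green's function estimates}\label{sec:green}

Let $d\geq3$, and let $g(x)$ be the expected number of visits to $x$ of simple random walk started at $0$. Then $\Delta g=-\1_0$ and $0<g\leq g(0)$. By \cite[Theorem 4.3.1]{LL},
\begin{equation}\label{green}
g(x)=\frac2{(d-2)\omega_d}\|x\|^{2-d}+O(\|x\|^{-d}).
\end{equation}
In particular $g(x)$ is comparable to $(1+\|x\|)^{2-d}$. For $t=\omega_dr^d$ large, this gives
\begin{equation}\label{tg}
tg\geq cr^2\ \text{ on }B_{3r},\qquad tg\leq Cr^2\ \text{ outside }B_{r/2}.
\end{equation}
Following \cite{LP}, define
\[
\gamma(x)=\|x\|^2+tg(x)-\frac d{d-2}r^2 .
\]
Clearly
\begin{equation}\label{gamma}
\Delta\gamma=1-t\1_0,\qquad tg\leq\gamma+3r^2,\qquad \gamma\leq tg\ \text{ on }B_r .
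\end{equation}

\begin{Lemma}\label{lem:gamma}
For $t$ large, $\gamma(x)\geq(r-\|x\|)^2-C$ for all $x$, and $\gamma(x)\leq C(r-\|x\|)^2+C$ for $x\notin B_{r/2}$.
\end{Lemma}

\begin{proof}
Fix $c_0\in(0,\frac12)$ so small that $tg\geq4r^2$, and hence $\gamma\geq r^2$, on $B_{c_0r}$. Outside this ball, \eqref{green} gives $\gamma(x)=r^2\psi(\|x\|/r)+O(1)$ with $\psi(s)=s^2+\frac2{d-2}s^{2-d}-\frac d{d-2}$. Now use $\psi(1)=\psi'(1)=0$ and $\psi''(s)=2+2(d-1)s^{-d}$.
\end{proof}

\section{No shape theorem for $d\leq2$}\label{sec:low}

\begin{Proposition}\label{prop:low}
Let $d\leq2$ and let $K\geq2$ be an integer. There are $L\in\N$ and $p>0$, depending only on $K$ and $\nu$, with the following property. For every finite $A\subset\Z^d$ and every large enough integer $n$, with probability at least $p$ the set $\sS(A+Ln^2\1_0)$ has a site outside $B_{Kn}$ and no site on $\{x_1=-2n\}$.
\end{Proposition}

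The first part of Theorem \ref{th:main} follows at once. Take $K\geq2(1+\e)/(1-\e)$, so that a set as in the proposition cannot belong to $\mathcal S_\e$. Let $E_k$ be the event that $A(t)\notin\mathcal S_\e$ for some $t\geq k$. The proposition gives $\P(E_k\mid A(0),\dots,A(s))\geq p$ for all $s\geq k$. By L\'evy's zero-one law, $\P(E_k)=1$ for every $k$.

\subsection{Proof of Proposition \ref{prop:low}}

We stabilize in two steps, and use that $1-s\geq e^{-2s}$ on $[0,\frac12]$.

\medskip\noindent\emph{Step 1: reaching distance $Kn$.}
Let $Q=\{x\in B_{Kn}:x_1>-n\}$, which contains $A$ for $n$ large. Since $d\leq2$, we have $|Q|\leq4K^2n^2$. Topple unstable sites of $Q$ until there are none. The resulting configuration $\eta$ is supported in $Q\cup\partial Q$, where $-n\leq x_1\leq Kn$. Put
\[
v(x)=\min\Big\{1,\ \frac{a(x_1+n)^2}{n^4}\Big\},\qquad a=\frac1{16\sigma^2K^4}.
\]
For $n$ large, $v\leq4aK^2/n^2\leq\frac12$ on $Q\cup\partial Q$. Therefore, on $Q$,
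\[
\Delta v=\frac a{dn^4}\geq\frac{\sigma^2}2\Big(\frac{4aK^2}{n^2}\Big)^2\geq\frac{\sigma^2}2(Pv)^2 ,
\]
and Lemma \ref{lem:product}(a) gives $\E\,\Pi_v(\eta)\leq(1-v(0))^{Ln^2}\leq e^{-aL}$.

Suppose that $\eta$ has no particle outside $B_{Kn}$. Then each particle is either alone at a site of $Q$ or lies on $\{x_1=-n\}$, where $v=0$. Consequently
\[
\Pi_v(\eta)\geq\exp\big(-2|Q|\cdot4aK^2/n^2\big)\geq e^{-2/\sigma^2}.
\]
This has probability at most $e^{2/\sigma^2-aL}$, and we fix $L$ so that this number is at most $\frac14$. Also $\E|\eta|\leq2Ln^2$ for $n$ large, by \eqref{mass}. So with probability at least $\frac12$,
\begin{equation}\label{step1}
\eta\text{ has a particle outside }B_{Kn}\quad\text{and}\quad|\eta|\leq8Ln^2 .
\end{equation}

\noindent\emph{Step 2: avoiding $\{x_1=-2n\}$.}
Condition on an $\eta$ satisfying \eqref{step1}. Topple unstable sites of $\{x_1>-2n\}$ until there are none, and call the result $\eta'$. Put
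\[
w(x)=y^{-2},\qquad\text{where}\quad y=1+\beta\max\{x_1+2n,0\},\quad\beta=\sqrt{\nu(0)}/7 .
\]
On $\{x_1>-2n\}$, Taylor's formula gives $0\leq\Delta w\leq3\beta^2(y-\beta)^{-4}\leq48\beta^2w^2$. Hence $\Delta w\leq\nu(0)(Pw)^2$ there. Since $w=1$ on $\{x_1=-2n\}$ and $w\leq(\beta n)^{-2}$ on the support of $\eta$, Lemma \ref{lem:product}(b) yields, for $n$ large,
\[
\P\big(\eta'\text{ vanishes on }\{x_1=-2n\}\ \big|\ \eta\big)\geq\E\big[\Pi_w(\eta')\mid\eta\big]\geq\Pi_w(\eta)\geq e^{-16L/\beta^2}.
\]
On this event $\eta'$ is stable, so it equals $\sS(A+Ln^2\1_0)$. It still occupies a site outside $B_{Kn}$. We may thus take $p=\frac12e^{-16L/\beta^2}$. \qed

\section{The inner bound for $d\geq3$}\label{sec:inner}

From now on $d\geq3$ and $t=\omega_dr^d$ is large. Set
\[
\kappa=\sum_{y\in B_{5r}}g(y)^2,\qquad\theta=\frac{\sqrt\kappa\,\log r}r,\qquad m=\theta r^2\log r .
\]
By \eqref{green}, $1\leq\kappa\leq Cr$ if $d=3$, and $1\leq\kappa\leq C\log r$ if $d\geq4$. With $\alpha$ as in Theorem \ref{th:deviation}, it follows that
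\begin{equation}\label{scales}
\theta\to0,\qquad1\leq\theta r^2=o(m),\qquad\sqrt m=o(r^\alpha\log^2r).
\end{equation}

\subsection{Stabilization with a cap}

Define the \emph{cap}
\[
b=3tg\ \text{ on }B_r,\qquad b=m\ \text{ on }B_{2r}\setminus B_r,\qquad b=0\ \text{ outside }B_{2r}.
\]
By \eqref{tg} and \eqref{scales}, $b\leq3tg$ everywhere. Starting from $t\1_0$, perform legal topplings for as long as this can be done with no site $x$ toppling more than $b(x)$ times. This run has bounded length. For the rest of the paper $u$, $\eta$ and $\zeta$ are its odometer, final configuration and noise. By construction,
\begin{equation}\label{cap}
u\leq b,\qquad\text{and}\qquad\eta(x)\leq1\ \text{ whenever }u(x)\leq b(x)-1 .
\end{equation}
The run can be continued to a full stabilization. So every site occupied in $\eta$ belongs to $A(t)$, and $\eta=A(t)$ if $\eta$ is stable.

Let $Z(x)=\langle\zeta,g(x-\cdot)\rangle$ and $V=u-Z$. Since $\Delta Z=-\zeta$, we get from \eqref{zeta} and \eqref{gamma} that
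\begin{equation}\label{V}
\Delta V=\eta-t\1_0,\qquad\Delta(V-\gamma)=\eta-1 .
\end{equation}

\begin{Lemma}\label{lem:Z}
There is a constant $C_1$ such that the event $\cE=\{|Z|\leq C_1\theta\,tg\text{ on }B_{3r}\}$ has probability at least $1-Cte^{-\log^2r}$.
\end{Lemma}

\begin{proof}
Fix $x\in B_{3r}$ and let $f=g(x-\cdot)$, so that $P(f^2)\leq Cf^2$. For every $y$, one of $\|y\|$ and $\|x-y\|$ is at least $\|x\|/2$, whence $\min\{g(y),g(x-y)\}\leq Cg(x)$. Therefore
\[
\langle u,P(f^2)\rangle\leq Ct\sum_{y\in B_{2r}}g(y)g(x-y)^2\leq Ctg(x)\sum_{y\in B_{2r}}\big(g(y)^2+g(x-y)^2\big)\leq C\kappa\,tg(x).
\]
Apply Lemma \ref{lem:noise} with $\lambda=\theta/\kappa$ and $a=\log^2r$, for which $a/\lambda=\theta r^2\leq C\theta\,tg(x)$ by \eqref{tg}. Then take a union bound over $x$.
\end{proof}

\begin{Lemma}\label{lem:cap}
On $\cE$ we have $u\leq\gamma+C\theta\,tg$ and $u\leq b-1$ on $B_{2r}$. In particular $\eta\leq1$ on $B_{2r}$.
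\end{Lemma}

\begin{proof}
Let $U=\{u>0\}\subseteq B_{2r}$. On $B_{3r}\setminus U$, by \eqref{gamma} and $\gamma\geq-C$,
\[
V-\gamma\leq C_1\theta\,tg-\gamma\leq3C_1\theta r^2-(1-C_1\theta)\gamma\leq C\theta r^2 .
\]
On $U$ we have $\Delta(V-\gamma)\geq0$, by \eqref{occupied} and \eqref{V}. The maximum principle gives
\begin{equation}\label{Vup}
V\leq\gamma+C\theta r^2\quad\text{on }B_{3r}.
\end{equation}
Hence $u=V+Z\leq\gamma+C\theta\,tg$ on $B_{3r}$. On $B_r$ this is at most $2tg\leq b-1$.

Next, $\Delta V\geq0$ on $U\setminus B_r$. A site $y\in\partial(U\setminus B_r)$ satisfies either $u(y)=0$ or $r-1\leq\|y\|<r$. In the first case $V(y)\leq|Z(y)|\leq C\theta r^2$, by \eqref{tg}. In the second case $V(y)\leq C\theta r^2$, by \eqref{Vup} and Lemma \ref{lem:gamma}. So $V\leq C\theta r^2$ on $U\setminus B_r$, and there $u=V+Z\leq C\theta r^2\leq m-1$. The last claim follows from \eqref{cap}.
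\end{proof}

\subsection{Proof of the inner bound}

\begin{Proposition}\label{prop:inner}
On $\cE$ we have $B_{r-\sqrt m}\subseteq A(t)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:cap} and \eqref{V}, $\Delta(V-\gamma)\leq0$ on $B_r$. On $\partial B_r$ we have $V-\gamma\geq-|Z|-C\geq-C\theta r^2$, so the same lower bound holds on $B_r$. Using $Z\geq-C_1\theta(\gamma+3r^2)$ and Lemma \ref{lem:gamma}, we find for $x\in B_r$
\[
u(x)\geq(1-C_1\theta)\gamma(x)-C\theta r^2\geq\tfrac12(r-\|x\|)^2-C\theta r^2 .
\]
This is positive when $r-\|x\|\geq\sqrt m$, and then $x$ is occupied by \eqref{occupied}.
\end{proof}

\section{The outer bound for $d\geq3$}\label{sec:outer}

\subsection{Decay of the expected odometer}\label{sec:decay}

\begin{Proposition}\label{prop:decay}
For every $x\notin B_r$,
\[
\E u(x)\leq Ct\exp\Big(-\frac{\|x\|-r}{\sqrt m}\Big).
\]
\end{Proposition}

\begin{proof}
Let $w=\E u$. Outside $B_r$ the cap gives $u\leq m$, and hence $u\leq m\eta$ by \eqref{occupied}. Since $\E\zeta=0$,
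\[
\Delta w=\E\eta\geq w/m\qquad\text{outside }B_r .
\]
Put $\hat x=x/\|x\|$ and $h(y)=3tg(0)\exp\big((r-y\cdot\hat x)/\sqrt m\big)$. Then $w\leq b\leq h$ on $B_r$. Also $\Delta h\leq h/m$ everywhere, because $\cosh s\leq1+s^2$ for $|s|\leq1$.

Suppose that $w-h$ is positive somewhere. As $w$ has finite support, $w-h$ then attains a positive maximum, at a site outside $B_r$. At that site $\Delta(w-h)\geq(w-h)/m>0$, which is impossible at a maximum. So $w(x)\leq h(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main} for $d\geq3$}

Let $R=r+\sqrt m\log^2r$. By Proposition \ref{prop:decay} and a union bound over $B_{2r}$, the odometer vanishes outside $B_R$ except with probability $Ct^2e^{-\log^2r}$. In that case $\eta$ is supported in $B_{R+1}\subseteq B_{2r}$. If $\cE$ occurs as well, then $\eta$ is stable by Lemma \ref{lem:cap}, and so $\eta=A(t)$. Together with Lemma \ref{lem:Z} and Proposition \ref{prop:inner}, this proves
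\begin{equation}\label{final}
\P\Big(B_{r-\sqrt m}\subseteq A(t)\subseteq B_{r+\sqrt m\log^2r+1}\Big)\geq1-Ct^2e^{-\log^2r}.
\end{equation}
The error is summable in $t$, and $\sqrt m\log^2r=o(r)$ by \eqref{scales}. The Borel--Cantelli lemma completes the proof of Theorem \ref{th:main}. \qed

\subsection{Proof of Theorem \ref{th:deviation}}\label{sec:dev}

By \eqref{scales} and \eqref{final}, only the inner bound for $d=3$ remains. We obtain it by testing the noise against the Green's function $G$ of the walk killed outside $B_r$, in place of $g$. In view of Proposition \ref{prop:inner}, it suffices to consider sites $x$ for which $\delta:=r-\|x\|$ lies in $[\sqrt r\log^2r,\sqrt m\,]$. Fix such a site, and write $f=G(x,\cdot)$ and $\rho=\rho(y)=1+\|x-y\|$.

We first check the familiar boundary estimate
\begin{equation}\label{boundary}
f(y)\leq\frac{C\delta}{\rho(\rho+\delta)} .
\end{equation}
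For $\|x-y\|\leq4\delta$ it follows from $f(y)\leq g(x-y)$. Otherwise let $s=\|x-y\|/2$ and $W=B_r\cap(x+B_s)$. The affine function $\ell(z)=r+1-z\cdot x/\|x\|$ takes values in $[0,2s]$ on $W\cup\partial W$. Hence the harmonic function
\[
q(z)=\|z-x\|^2+3\ell(z)\big(2s-\ell(z)\big)
\]
is at least $\|z-x\|^2$ there. The function $G(\cdot,y)$ is harmonic on $W$, vanishes outside $B_r$, and is at most $C/s$ on $\partial W$. So $G(\cdot,y)\leq Cs^{-3}q$ on $\partial W$, and therefore at $x$. Since $q(x)\leq12s\delta$, this gives \eqref{boundary}.

Now work on $\cE$. For $y\in B_{r/2}$ we have $u(y)\leq3tg(y)$ and $\rho\geq r/3$. For all other $y$, Lemmas \ref{lem:gamma} and \ref{lem:cap} and the cap give $u(y)\leq C(\rho+\delta)^2+Cm$. Thus
\[
\langle u,P(f^2)\rangle\leq\frac{C\delta^2}{r^4}\sum_{y\in B_{r/2}}tg(y)+C\sum_{y\in B_{2r}}\Big(\frac{\delta^2}{\rho^2}+\frac{m\delta^2}{\rho^2(\rho+\delta)^2}\Big)\leq C(\delta^2r+m\delta)\leq C\delta^2r ,
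\]
where the last step uses $m\leq Cr^{3/2}\log^2r\leq Cr\delta$. Apply Lemma \ref{lem:noise} with $\lambda=\log r/(\delta\sqrt r)$ and $a=\log^2r$. It shows that $|\langle\zeta,f\rangle|\leq C\delta\sqrt r\log r$ on $\cE$, apart from an event of probability at most $2e^{-\log^2r}$.

Finally, $\Delta(u-\gamma)=\eta-1-\zeta\leq-\zeta$ on $B_r$, and $u-\gamma\geq-C$ on $\partial B_r$. Green's representation formula then gives
\[
u(x)\geq\gamma(x)-C+\langle\zeta,f\rangle\geq\delta^2-C\delta\sqrt r\log r>0 ,
\]
so $x\in A(t)$. A union bound over $x$ and the Borel--Cantelli lemma finish the proof. \qed

\appendix
\section{The Abelian property}\label{app}

For completeness we recall the standard argument (see \cite{DF,BL}, and \cite{AST} for this model). Fix the instructions and the initial configuration. The configuration reached by a sequence of topplings depends only on its odometer. So it is enough to show that $u'\leq u$ whenever $u$ and $u'$ are odometers of legal sequences and the one with odometer $u$ ends in a stable configuration.

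Suppose not, and halt the sequence with odometer $u'$ just before it first topples some site $x$ for the $(u(x)+1)$-th time. At that moment $x$ has toppled exactly $u(x)$ times, and every other site $y$ at most $u(y)$ times. Topplings of other sites can only add particles to $x$. Hence $x$ holds no more particles than it does in the stable configuration, that is, at most one. The next toppling is therefore illegal, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AG1} A.~Asselah and A.~Gaudilli\`ere. From logarithmic to subdiffusive polynomial fluctuations for internal DLA and related growth models. \emph{Ann. Probab.}, 41(3A):1115--1159, 2013.

\bibitem{AG2} A.~Asselah and A.~Gaudilli\`ere. Sublogarithmic fluctuations for internal DLA. \emph{Ann. Probab.}, 41(3A):1160--1179, 2013.

\bibitem{AS} A.~Asselah and B.~Schapira. Time spent in a ball by a critical branching random walk. \emph{J. \'Ec. polytech. Math.}, 11:1441--1481, 2024.

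\bibitem{AST} A.~Asselah, V.~Silvestri and L.~Taggi. Internal diffusion limited aggregation with critical branching random walks. arXiv:2510.13733, 2025.

\bibitem{BL} B.~Bond and L.~Levine. Abelian networks I. Foundations and examples. \emph{SIAM J. Discrete Math.}, 30(2):856--874, 2016.

\bibitem{BNPS} A.~Bou-Rabee, T.-M.~Nguyen, Y.~Peres and A.~Singh. Limit shapes for centrally excited walks. arXiv:2610.10162, 2026.

\bibitem{DF} P.~Diaconis and W.~Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Pol. Torino}, 49(1):95--119, 1991.

\bibitem{DLYY} H.~Duminil-Copin, C.~Lucas, A.~Yadin and A.~Yehudayoff. Containing internal diffusion limited aggregation. \emph{Electron. Commun. Probab.}, 18:1--8, 2013.

\bibitem{Freedman} D.~A.~Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 3(1):100--118, 1975.

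\bibitem{Iscoe} I.~Iscoe. On the supports of measure-valued critical branching Brownian motion. \emph{Ann. Probab.}, 16(1):200--221, 1988.

\bibitem{JLS1} D.~Jerison, L.~Levine and S.~Sheffield. Logarithmic fluctuations for internal DLA. \emph{J. Amer. Math. Soc.}, 25(1):271--301, 2012.

\bibitem{JLS2} D.~Jerison, L.~Levine and S.~Sheffield. Internal DLA in higher dimensions. \emph{Electron. J. Probab.}, 18(98):1--14, 2013.

\bibitem{LS} S.~P.~Lalley and Y.~Shao. On the maximal displacement of a critical branching random walk. \emph{Probab. Theory Related Fields}, 162:71--96, 2015.

\bibitem{LBG} G.~F.~Lawler, M.~Bramson and D.~Griffeath. Internal diffusion limited aggregation. \emph{Ann. Probab.}, 20(4):2117--2140, 1992.

\bibitem{LL} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{LP} L.~Levine and Y.~Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.}, 30(1):1--27, 2009.

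\bibitem{MD} P.~Meakin and J.~M.~Deutch. The formation of surfaces by diffusion limited annihilation. \emph{J. Chem. Phys.}, 85(4):2320--2325, 1986.

\end{thebibliography}

\end{document}
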